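\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{example}[theorem]{Example}
\newenvironment{roenumerate}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\newcommand{\ct}{\mathcal T}
\newcommand{\co}{\mathcal O}
\newcommand{\y}{\mathbf y}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\Modtc}{\textup{Mod-}\ct^c}
\newcommand{\ri}{\longrightarrow}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PExt}{PExt}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\pgldim}{pgldim}
\DeclareMathOperator{\injdim}{inj\,dim}
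\DeclareMathOperator{\pinjdim}{pure\,inj\,dim}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Brown representability and derived representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a ring and $\ct=D(R)$. Christensen, Keller and Neeman
discovered that a homological functor on the compact objects of $\ct$
need not be the restriction of a representable functor on $\ct$.
We prove the optimal form of their criterion, with no hypothesis on the
ring: such a functor exists as soon as some module has pure injective
dimension greater than both $2$ and its injective dimension.

We then solve the problem completely when $R$ is a finite-dimensional
algebra, or a finitely generated commutative algebra, over a perfect
field $k$. All homological functors are restrictions of representables
if and only if $\ct$ has pure global dimension at most $2$, and this
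happens if and only if $|k|\leq\aleph_1$ or $R$ is derived tame.
\end{abstract}

\keywords{Brown representability, derived category, purity, pure global
dimension, derived tame algebra}

\maketitle

\tableofcontents

\section*{Introduction}

Adams~\cite{Adams} proved that every cohomology theory on finite spectra
is represented by a spectrum, and every natural transformation by a map
of spectra. Both statements make sense in the derived category of a ring,
and both can fail there. This article is about the first of them. We fix
notation, recall what is known, and list the questions that were left
open. After that we state our answers and say how they are obtained.

\begin{notation}\label{N0}
Rings are associative and unital, and modules are right modules. We write
$\ct=D(R)$ for the unbounded derived category of a ring $R$, and $\ct^c$
for its subcategory of compact objects, the perfect complexes. The
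category of additive functors from $\{\ct^c\}^{\op}$ to abelian groups is
$\Modtc$. An object $X\in\ct$ gives a homological functor
\[
\y X=\ct(-,X)|_{\ct^c}.
\]
The projective dimension of $\y X$ in $\Modtc$ is $\pd\y X$, and the
supremum of these numbers is the \emph{pure global dimension}
$\pgldim\ct$. For purity of modules, the groups $\PExt^n_R(M,N)$ and the
number $\pgldim R$, see~\cite{JL}. As in~\cite{CKN}, we say that $\ct$
satisfies
\begin{description}
\item[{[BRO]}] if each homological functor in $\Modtc$ is isomorphic to
some $\y X$;
\item[{[BRM]}] if each map $\y X\to\y Y$ is \emph{realizable}, that is,
of the form $\y f$.
\end{description}
Whenever a field $k$ is given, $t$ is defined by
$\aleph_t=\max(|k|,\aleph_0)$, and $t+1$ means $\infty$ if $t$ is infinite.
\end{notation}

By the work of Neeman~\cite{Neeman} and Beligiannis~\cite{Bel}, [BRM] is
equivalent to $\pgldim\ct\leq1$. For [BRO] there is a sufficient
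condition.

\begin{theorem}[Beligiannis {\cite[Section 11]{Bel}}]\label{TBel}
If $\pgldim\ct\leq2$, then \textup{[BRO]} holds.
\end{theorem}

The first failures of [BRO] were found by Christensen, Keller and Neeman.

\begin{theorem}[{\cite[Theorems 2.11 and 2.13]{CKN}}]\label{TCKN}
Let $R$ be a coherent ring whose finitely presented modules have finite
projective dimension. If $\pinjdim N-\injdim N\geq2$ for some module $N$,
then \textup{[BRO]} fails in $D(R)$. If $R$ is hereditary, then
\textup{[BRO]} holds if and only if $\pgldim R\leq2$.
\end{theorem}

For hereditary algebras the last condition is governed by representation
type. Over an uncountable algebraically closed field, the pure global
dimension of a tame, representation-infinite one is $2$, and that of a
wild one is $t+1$; see Baer, Brune and Lenzing~\cite{BBL} and Baer and
Lenzing~\cite{BL}. Later, Muro and Ravent\'os~\cite{MR} built an
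obstruction theory for [BRO], extending that of Benson, Krause and
Schwede~\cite{BKS}, and carried the hereditary case of
Theorem~\ref{TCKN} over to higher cardinals. Recently Bird~\cite{Bird}
proved that $\pgldim R\leq\pgldim D(R)$ for every ring, which gives many
more failures of [BRM]. The following questions about [BRO] remained.
\begin{description}
\item[Q1] Are the hypotheses on $R$ in Theorem~\ref{TCKN} needed, and is
$2$ the right gap?
\item[Q2] Does the converse of Theorem~\ref{TBel} hold beyond the
hereditary case?
\item[Q3] Which of the familiar algebras satisfy [BRO]? Even for
$k[x,y]$, Theorem~\ref{TCKN} gives failure only when $|k|\geq\aleph_3$,
and the case $|k|=\aleph_2$ is left undecided.
\end{description}
Our first result answers Q1.

\medskip
\noindent\textbf{Theorem~\ref{Tgap}.}\ \emph{Let $R$ be any ring. If
\textup{[BRO]} holds in $D(R)$, then the natural map
$\PExt^n_R(M,N)\to\Ext^n_R(M,N)$ is injective for all modules $M,N$ and
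all $n\geq3$. In particular, \textup{[BRO]} fails if some module $N$
satisfies}
\[
\pinjdim N>\max(2,\injdim N).
\]

Injective modules are pure injective, so a module with a gap of $2$
satisfies this inequality. Neither term of the maximum can be lowered;
see Example~\ref{Esharp}.

A criterion in terms of modules cannot be necessary as well as
sufficient: by \cite[Example 1.5]{CKN}, [BRO] may fail when
$\pgldim R=0$. The statement one really wants is the converse of
Theorem~\ref{TBel}. For arbitrary rings it is false, again by
Example~\ref{Esharp}. We prove it for the two classes of algebras from
which most of the examples in~\cite{CKN} are drawn, and at the same time
answer Q3 for them.

\medskip
\noindent\textbf{Theorem~\ref{Tmain}.}\ \emph{Let $k$ be a perfect field,
and let $R$ be a $k$-algebra which is either finite-dimensional, or
finitely generated and commutative. If $R$ is derived tame, then
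$\pgldim D(R)\leq2$. Otherwise $\pgldim D(R)=t+1$. Moreover, the
following are equivalent:}
\begin{roenumerate}
\item \emph{\textup{[BRO]} holds in $D(R)$;}
\item $\pgldim D(R)\leq2$;
\item \emph{$|k|\leq\aleph_1$, or $R$ is derived tame.}
\end{roenumerate}
\medskip

Derived tameness is recalled in Section~\ref{S3}. For a commutative
algebra it means that, over the algebraic closure, the spectrum is a
disjoint union of points, double points, and reduced curves with at worst
nodes. Thus [BRO] holds for $\C[x,y]/(xy)$, while for each of $\C[x,y]$,
$\C[x,y]/(y^2-x^3)$ and $\C[x]/(x^3)$ it is equivalent to the continuum
hypothesis. We do not know whether (i) and (ii) are equivalent for all
noetherian rings, or for algebras over imperfect fields.

The proof of Theorem~\ref{Tmain} has two new ingredients. The first is a
descent theorem, proved in Section~\ref{S1}: a faithful functor preserves
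the dimensions $\pd\y X$, and a countable, jointly faithful family of
functors controls them up to an error of $1$. The one-parameter families
of a derived tame algebra give countably many functors to derived
categories of principal ideal domains, and so yield the bound $1+1$. The
second ingredient, in Section~\ref{S2}, builds a non-representable functor
from a single pure injective object. A derived wild algebra has a
suitable object, the image of a generic Kronecker module.
Section~\ref{S3} combines the two with the tame--wild dichotomy of
Bekkert and Drozd~\cite{BD}.

\section{Pure global dimension: passing between derived categories}
\label{S1}

All triangulated categories in this article are derived categories of
rings. A map $f$ is \emph{phantom} if $\y f=0$. We use the following
standard facts; for (i)--(iv) see \cite[Sections 1 and 2]{Krause} and
\cite{Bel}.

\begin{reminder}\label{R1}
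\begin{roenumerate}
\item The homological functors in $\Modtc$ are the filtered colimits of
the functors $\y C$ with $C$ compact. If two terms of a short exact
sequence are homological, so is the third.
\item An object $P$ is \emph{pure projective} if it is a summand of a
coproduct of compact objects, or equivalently if $\y P$ is projective.
Then $\ct(P,X)=\Hom(\y P,\y X)$ for all $X$. An object $I$ is \emph{pure
injective} if all phantom maps into $I$ vanish. Then
$\ct(X,I)=\Hom(\y X,\y I)$ for all $X$. The injective objects of $\Modtc$
are the $\y I$ with $I$ pure injective.
\item Every $X=X_0$ has a \emph{pure resolution}, a sequence of triangles
\[
X_{i+1}\ri P_i\ri X_i\ri\Sigma X_{i+1}\qquad(i\geq0)
\]
with $P_i$ pure projective and the last map phantom. We have
$\pd\y X\leq n$ if and only if $X_n$ is pure projective. If
$\pd\y X\leq1$, then every map $\y X\to\y Y$ is realizable, since the
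induced map $P_0\to Y$ vanishes on $X_1$.
\item Call an exact functor $\Phi:\ct\to\ct'$ \emph{admissible} if it
preserves coproducts and compact objects. It then extends to an exact,
colimit-preserving functor between the functor categories, also written
$\Phi$, with $\Phi\y\cong\y\Phi$. The extension preserves projectives.
Also, a homological functor on $\ct$ which preserves coproducts kills
phantom maps.
\item A pure exact sequence of modules is a filtered colimit of split
sequences, and $\y$ commutes with filtered colimits of modules. Hence its
connecting map in $D(R)$ is phantom. Let $L$ be a complex of left
$R$-modules with a commuting action of a commutative ring $K$, and let
$E$ be an injective $K$-module. Then $\Hom_K(L,E)$ is pure injective in
$D(R)$, by (iv), since it represents
$\Hom_K(H^0(-\otimes^{\mathbf L}_RL),E)$. In particular a pure injective
module, being a summand of its double character module, is pure injective
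in $D(R)$.
\item If $R$ is hereditary, then $\pd\y M$ is the pure projective
dimension of the module $M$, and $\pgldim D(R)=\pgldim R$
\cite[Proposition 1.4]{CKN}. For a Dedekind domain this number is at most
$1$, by Kulikov's theorem that submodules of direct sums of finitely
generated modules are again such direct sums.
\end{roenumerate}
\end{reminder}

\begin{defin}
A family of admissible functors $\Phi_b:\ct\to\ct_b$ is \emph{jointly
faithful} if, for each non-zero map $f:C\to Y$ with $C$ compact, there is
a $b$ with $\Phi_bf\neq0$.
\end{defin}

\begin{lemma}\label{Lfaith}
\begin{roenumerate}
\item If the $\Phi_b$ are jointly faithful and $0\neq G\in\Modtc$, then
$\Phi_bG\neq0$ for some $b$.
\item An admissible functor which is faithful on $\ct^c$ forms a jointly
faithful family by itself.
\end{roenumerate}
\end{lemma}

\begin{proof}
(i) Compose a non-zero map $\y C\to G$, where $C$ is compact, with an
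embedding of $G$ in an injective $\y I$. This gives a non-zero map
$f:C\to I$. Some $\y\Phi_bf$ is non-zero, and it factors through
$\Phi_bG$.

(ii) Let $f:C\to Y$ satisfy $\Phi f=0$, with $C$ compact. Write
$\y Y=\colim\y C_i$ with the $C_i$ compact, and lift $f$ to a map
$C\to C_i$. As $\y\Phi Y=\colim\y\Phi C_i$ and $\Phi C$ is compact,
$\Phi$ kills the composite $C\to C_i\to C_j$ for some $j$. This composite
is therefore zero, and so is $f$.
\end{proof}

The next two proofs are modelled on Kaplansky's
d\'evissage~\cite{Kap} and on the descent of projectivity due to Raynaud
and Gruson~\cite{RG}. Other results on the transfer of pure dimensions,
obtained from adjunctions, are in~\cite{Bird}.

We need one observation. A map from $\y C$, with $C$ compact, to a
projective functor has the same kernel as some map $\y C\to\y C'$ with
$C'$ compact. This kernel is the image of the fibre of $C\to C'$, and so
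is finitely generated. Consequently:
\begin{itemize}
\item[$(*)$] if $G=\colim\y C_i$ is a directed colimit with the $C_i$
compact, and $\Phi G$ is projective, then for every $i$ there is a
$j\geq i$ such that $\Phi\y C_i\to\Phi G$ and $\Phi\y C_i\to\Phi\y C_j$
have the same kernel.
\end{itemize}

\begin{lemma}\label{Ldev}
Let $\{\Phi_b\}$ be a countable, jointly faithful family, and let $F$ be a
homological functor such that every $\Phi_bF$ is projective. Then $F$ is
the union of a continuous well-ordered chain of subfunctors $F_\alpha$,
with $F_0=0$, in which each factor $G=F_{\alpha+1}/F_\alpha$ has two
properties: it is the colimit of a sequence
$\y C_1\to\y C_2\to\cdots$ with the $C_n$ compact, and every $\Phi_bG$ is
projective.
\end{lemma}

\begin{proof}
By Kaplansky's theorem we may fix decompositions
$\Phi_bF=\bigoplus_{s\in E_b}Q_{b,s}$ into countably generated
projectives. A sum of some of the $Q_{b,s}$ will be called a
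\emph{subsum}.

Suppose $F\neq0$, and write $F=\colim_{i\in J}\y C_i$ over a directed set
$J$. Let $J_0$ consist of one index $i$ for which $\y C_i\to F$ is
non-zero. Recursively choose countable directed subsets
$J_0\subset J_1\subset\cdots$ of $J$, and countable subsets
$E_{b,0}\subset E_{b,1}\subset\cdots$ of $E_b$, so that for all $b$, $n$
and $i\in J_n$:
\begin{enumerate}[(a)]
\item the image of $\Phi_b\y C_i$ lies in the subsum indexed by $E_{b,n}$;
\item that subsum lies in the sum of the images of the $\Phi_b\y C_j$
with $j\in J_{n+1}$;
\item the kernel of $\Phi_b\y C_i\to\Phi_bF$ dies in $\Phi_b\y C_j$ for
some $j\geq i$ in $J_{n+1}$.
\end{enumerate}
Each step imposes only countably many requirements, and (c) can be met by
$(*)$. Let $G$ be the colimit of the $\y C_i$ over $\bigcup J_n$. This
countable directed set has a cofinal sequence. By (a)--(c), $\Phi_bG$ maps
isomorphically onto a subsum of $\Phi_bF$. Each $\Phi_b$ is exact, so it
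annihilates the kernel of $G\to F$, and Lemma~\ref{Lfaith} shows that this
kernel is zero. Thus $G$ is a non-zero subfunctor of $F$, and $F/G$ is
homological.

Now construct the $F_\alpha$ by transfinite recursion, in such a way that
$F/F_\alpha$ is homological and every $\Phi_bF_\alpha$ is a subsum. Both
conditions pass to unions of chains. If $F_\alpha\neq F$, apply the
previous paragraph to $F/F_\alpha$, decomposing $\Phi_b(F/F_\alpha)$ by
means of the remaining $Q_{b,s}$, and let $F_{\alpha+1}$ be the preimage
of the resulting subfunctor.
\end{proof}

\begin{theorem}\label{Tdesc}
Let $X$ be an object of $\ct$.
\begin{roenumerate}
\item If $\{\Phi_b\}$ is a countable, jointly faithful family of
admissible functors, then
\[
\pd\y X\leq1+\sup_b\,\pd\y\Phi_bX.
\]
\item If $\Phi$ is admissible and faithful on $\ct^c$, then
$\pd\y X=\pd\y\Phi X$.
\end{roenumerate}
\end{theorem}

\begin{proof}
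(i) We may assume that the supremum is a finite number $d$. Choose a pure
resolution of $X$ and put $F=\y X_d$. Then $\Phi_bF$ is a $d$-th syzygy of
$\y\Phi_bX$, and so is projective. Each factor $G$ provided by
Lemma~\ref{Ldev} has a resolution
\[
0\ri\bigoplus\y C_n\ri\bigoplus\y C_n\ri G\ri0 .
\]
Auslander's lemma~\cite{Aus} says that a bound on the projective
dimensions of the factors of a continuous chain holds for its union too.
Hence $\pd F\leq1$ and $\pd\y X\leq d+1$.

(ii) Clearly $\pd\y\Phi X\leq\pd\y X$. For the reverse inequality we argue
as in (i), and it suffices to show that each factor $G=\colim\y C_n$ is
projective. Fix $n$. By $(*)$ there is an $m\geq n$ such that
$\y C_n\to\y C_m$ and $\y C_n\to G$ have the same kernel after applying
$\Phi$. By Lemma~\ref{Lfaith}, they have the same kernel. It follows that,
for every $l\geq m$, the map $C_n\to C_m$ vanishes on the fibre of
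$C_n\to C_l$, and so factors through $C_n\to C_l$. For any $H\in\Modtc$,
the tower $H(C_n)$ therefore satisfies the Mittag-Leffler condition, and
$\Ext^1(G,H)=\varprojlim^1H(C_n)=0$.
\end{proof}

To get lower bounds from (ii) we need objects of known dimension. Let $k$
be a field, and let $S_n$ be the path algebra over $k$ of the quiver with
two vertices and $n+1$ parallel arrows. It is hereditary and
finite-dimensional. An $S_n$-module $V$ consists of linear maps
$a_0,\dots,a_n:V_0\to V_1$. Let $K=k(\xi_1,\dots,\xi_n)$ be the field of
rational functions, and let $M_n$ be the module with $V_0=V_1=K$, $a_0=1$
and $a_i=\xi_i$.

\begin{lemma}\label{Lgen}
For $n\geq1$ we have $\min(n,t+1)\leq\pd\y M_n\leq n+1$.
\end{lemma}

\begin{proof}
By Reminder~\ref{R1}(vi), the number in question is the pure projective
dimension of $M_n$.

Give $k[x_0,\dots,x_n]$ its usual grading, and let $Q$ be obtained by
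inverting all non-zero homogeneous elements. Take a graded projective
resolution of $Q$ of length $n+1$. As $Q$ is flat, the short exact
sequences that make up the resolution are filtered colimits of split ones.
The functor sending a graded module $L$ to the $S_n$-module
$x_0,\dots,x_n:L_0\to L_1$ commutes with colimits, takes the shifts of
$k[x_0,\dots,x_n]$ to finite-dimensional modules, and takes $Q$ to $M_n$.
So it produces a pure projective resolution of $M_n$ of length $n+1$.

For the lower bound put $\Gamma=k[u_1,\dots,u_n]$, and let $\Theta V$ be
the cokernel of the map $(V_0\otimes\Gamma)^n\to V_1\otimes\Gamma$ with
components $a_i\otimes1-a_0\otimes u_i$. The functor $\Theta$ commutes
with colimits and preserves finitely presented modules. Hence it preserves
pure projective resolutions. The $\Gamma$-module $\Theta M_n$ is the
field of fractions of $\Gamma$. It is flat, so its pure projective
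dimension is its projective dimension. By Osofsky's theorem~\cite{Os},
the latter is $\min(n,t+1)$.
\end{proof}

\section{Failure of Brown representability}
\label{S2}

This section contains two constructions of homological functors that are
not of the form $\y Y$. Both have their origin in the method
of~\cite{CKN}, which studies extensions of one restricted representable by
another. The ring $R$ is arbitrary. We write $\ct^{\leq0}$ for the
complexes with no cohomology in positive degrees, and regard modules as
complexes in degree $0$.

\begin{lemma}\label{Lreal}
Let $I\xrightarrow{a}V\xrightarrow{p}M\to\Sigma I$ be a triangle in which
$M$ is a module and $I$ is a pure injective object of $\ct$. If
$Y\in\ct^{\leq0}$, then every map $\theta:\y Y\to\y V$ is realizable.
\end{lemma}

\begin{proof}
Let $U\in\ct^{\leq0}$. Every map from a compact object to $U$ factors
through a compact object of $\ct^{\leq0}$. To see this, represent $U$ by a
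complex that vanishes in positive degrees. A chain map from a bounded
complex of finitely generated projectives then factors through the
quotient by the terms of positive degree.

We claim that every phantom map $\psi:U\to V$ is zero. The map $p\psi$
vanishes on $H^0$, and $\ct(U,M)=\Hom_R(H^0U,M)$. So $p\psi=0$, and
$\psi=a\psi'$ for some $\psi':U\to I$. If $C\in\ct^{\leq0}$ is compact,
then $\ct(C,\Sigma^{-1}M)=0$, and $\ct(C,I)\to\ct(C,V)$ is injective.
By the first paragraph, $\psi'$ is phantom. Hence $\psi'=0$, proving the
claim.

Choose a triangle $U\to P\to Y\to\Sigma U$ in which $P$ is a coproduct of
compact objects of $\ct^{\leq0}$ and $\y P\to\y Y$ is an epimorphism. Then
$U\in\ct^{\leq0}$. The composite $\y P\to\y Y\to\y V$ is realized by a map
$P\to V$. Its restriction to $U$ is phantom, hence zero. So it factors
through a map $Y\to V$, and this map realizes $\theta$.
\end{proof}

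\begin{lemma}\label{Lkey}
Assume that \textup{[BRO]} holds. Let $j\geq1$, and let
\[
N\ri I\xrightarrow{\ \pi\ }N'\ri\Sigma N,\qquad
N'\xrightarrow{\ \iota\ }I'\xrightarrow{\ \pi'\ }N''\ri\Sigma N'
\]
be triangles obtained by placing pure exact sequences of modules in degree
$-j$, with $I$ and $I'$ pure injective. Let $M$ be a module and
$f:M\to N''$ a phantom map. If the composite
$M\to N''\to\Sigma N'\to\Sigma^2N$ vanishes, then $f=0$.
\end{lemma}

\begin{proof}
The octahedral axiom for $\iota\pi$ gives triangles
\[
I\xrightarrow{\iota\pi}I'\xrightarrow{u}Z\xrightarrow{v}\Sigma I,
\qquad
\Sigma N\to Z\xrightarrow{q}N''\to\Sigma^2N,
\]
where $qu=\pi'$ and the last map is, up to sign, the composite of the two
connecting maps. By hypothesis $f=q\varphi$ for some $\varphi:M\to Z$.
Complete $v\varphi$ to a triangle, and choose a map of triangles
\[
\begin{CD}
I @>a>> V @>p>> M @>v\varphi>> \Sigma I\\
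@| @VVhV @VV\varphi V @|\\
I @>\iota\pi>> I' @>u>> Z @>v>> \Sigma I .
\end{CD}
\]
Then $\pi'h=q\varphi p=fp$ is phantom, so the image of $\y h$ lies in the
subfunctor $\y N'$ of $\y I'$. It is all of $\y N'$, because
$ha=\iota\pi$ and $\y\pi$ is an epimorphism. We obtain an exact sequence
\[
0\ri F\ri\y V\ri\y N'\ri0 ,
\]
and $F$ is homological. By [BRO] we may write $F=\y Y$.

The cohomology of $V$ is that of $I$ in degree $-j$, and $M$ in degree
$0$. Evaluating the sequence at the shifts of $R$, we see that $Y$ has
cohomology only in degrees $-j$ and $0$, and that $H^0Y$ maps
isomorphically to $M$. By Lemma~\ref{Lreal}, the inclusion $\y Y\to\y V$ is
realized by some $w:Y\to V$. The map $hw:Y\to I'$ is phantom, hence zero.
Therefore
\[
fpw=\pi'hw=0,
\]
and $f$ factors through the cone of $pw:Y\to M$. The cohomology of this
cone is concentrated in degree $-j-1$, whereas $N''$ is concentrated in
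degree $-j$. Every map from the cone to $N''$ is therefore zero, and
$f=0$.
\end{proof}

\begin{theorem}\label{Tgap}
Let $R$ be any ring. If \textup{[BRO]} holds in $D(R)$, then the natural
map $\PExt^n_R(M,N)\to\Ext^n_R(M,N)$ is injective for all modules $M,N$
and all $n\geq3$. In particular, \textup{[BRO]} fails if some module $N$
satisfies
\[
\pinjdim N>\max(2,\injdim N).
\]
\end{theorem}

\begin{proof}
Put $N_0=N$, and choose pure exact sequences
$0\to N_i\to I_i\to N_{i+1}\to0$ with $I_i$ pure injective. An element of
$\PExt^n_R(M,N)=\PExt^1_R(M,N_{n-1})$ is a pure extension, and so gives a
phantom map $f_{n-1}:M\to\Sigma N_{n-1}$. It is zero only if the extension
splits. Composing with the connecting maps, we get phantom maps
\[
f_i:M\ri\Sigma^{n-i}N_i\qquad(0\leq i\leq n-1).
\]
Up to sign, $f_0$ is the image of our element in $\Ext^n_R(M,N)$. Suppose
that $f_0=0$. For $0\leq i\leq n-3$, Lemma~\ref{Lkey} with $j=n-i-2$ shows
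that $f_i=0$ implies $f_{i+2}=0$. As $n\geq3$, we get $f_2=0$. Then
$f_1=0$, since $f_1$ factors through $f_2$. By induction all the $f_i$
vanish, and in particular $f_{n-1}=0$.

For the last assertion, take $n=\max(2,\injdim N)+1$ and a module $M$ with
$\PExt^n_R(M,N)\neq0$. Since $\Ext^n_R(M,N)=0$, injectivity fails.
\end{proof}

\begin{example}\label{Esharp}
Theorem~\ref{Tgap} is sharp in both respects. Over an uncountable field,
the Kronecker algebra $S_1$ has global dimension $1$ and pure global
dimension $2$ \cite{BBL}. It satisfies [BRO], and has a module with
$\pinjdim N=2$ and $\injdim N=1$. So the theorem does not extend to $n=2$.

Next let $R$ be von Neumann regular. Every perfect complex is then a
finite sum of shifts of finitely generated projectives. A functor
$F\in\Modtc$ is determined by the modules $F(\Sigma^iR)$, and is
represented by a complex with zero differential. Hence [BRO] holds. All
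exact sequences of modules are pure, so $\pinjdim N=\injdim N$ for every
$N$, and $\pgldim D(R)$ is at least the global dimension of $R$. For the
free Boolean ring on $\aleph_n$ generators, the global dimension is
$n+1$~\cite{Pierce}. So the term $\injdim N$ is needed, and the converse
of Theorem~\ref{TBel} is false for general rings.
\end{example}

The proof of Lemma~\ref{Lkey} depends on the absence of negative
extensions between modules. In the second construction we work with
complexes, and pure injectivity takes over this role.

\begin{prop}\label{Ppi}
Let $X\in\ct$ be pure injective, with $\pd\y X\leq4$. Suppose that $X$ has
a pure resolution in which the composite
$X_1\to\Sigma X_2\to\Sigma^2X_3$ vanishes. If \textup{[BRO]} holds, then
$\pd\y X\leq2$.
\end{prop}

\begin{proof}
The octahedral axiom for $P_2\to X_2\to P_1$ gives triangles
\[
P_2\to P_1\xrightarrow{u}Z\xrightarrow{v}\Sigma P_2,\qquad
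\Sigma X_3\xrightarrow{j}Z\xrightarrow{p}X_1\to\Sigma^2X_3 .
\]
Here $pu$ is the given map $P_1\to X_1$, and $vj$ is, up to sign, the
suspension of $X_3\to P_2$. The second triangle splits by hypothesis.
Choose $r:Z\to\Sigma X_3$ with $rj=1$. The map $ru$ vanishes on $P_2$, so
$\y(ru)=\varepsilon\circ\y(pu)$ for some
$\varepsilon:\y X_1\to\y\Sigma X_3$.

We show that $\varepsilon$ is realizable. Form the pushout
\[
\begin{CD}
0 @>>> \y X_1 @>>> \y P_0 @>>> \y X @>>> 0\\
@. @V\varepsilon VV @VVV @| @.\\
0 @>>> \y\Sigma X_3 @>>> F @>>> \y X @>>> 0 .
\end{CD}
\]
The functor $F$ is homological, so $F=\y Y$ for some $Y$. As $X$ is pure
injective, $F\to\y X$ is realized by a map $Y\to X$. If $Y'$ is its fibre,
then $\y Y'$ is the kernel of $F\to\y X$. The resulting isomorphism
$\y\Sigma X_3\to\y Y'$ is realizable, since $\pd\y X_3\leq1$, and any map
realizing it is an isomorphism. Thus the bottom row comes from a triangle
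$\Sigma X_3\to Y\to X\to\Sigma^2X_3$. The middle vertical map is realized
by a map $P_0\to Y$ over $X$, because $P_0$ is pure projective. Complete
this to a map of triangles, with third component $g:X_1\to\Sigma X_3$.
Since $\y\Sigma X_3\to F$ is a monomorphism, $\y g=\varepsilon$.

Now put $r'=r-gp$. Then $r'j=1$. The map $r'u$ is phantom and has pure
projective source, so it is zero. Hence $r'=sv$ for some $s$, and $svj=1$.
This shows that $X_3\to P_2$ is a split monomorphism. Therefore $X_2$ is a
summand of $P_2$, and $\pd\y X\leq2$.
\end{proof}

\begin{defin}
Let $R$ be an algebra over a field $k$. A \emph{faithful $S_n$-family}
over $R$ is a bounded complex $B$ of finitely generated projective
$S_n^{\op}\otimes_kR$-modules, with finite-dimensional cohomology, such
that the admissible functor
\[
\Phi=-\otimes_{S_n}B:D(S_n)\ri D(R)
\]
is faithful on compact objects.
\end{defin}

\begin{theorem}\label{Tfam}
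Let $R$ be an algebra over a field $k$.
\begin{roenumerate}
\item If $R$ has a faithful $S_n$-family, then
$\pgldim D(R)\geq\min(n,t+1)$.
\item If $R$ has a faithful $S_3$-family and $|k|\geq\aleph_2$, then
\textup{[BRO]} fails in $D(R)$.
\end{roenumerate}
\end{theorem}

\begin{proof}
Put $X=\Phi M_n$. By Theorem~\ref{Tdesc}(ii) we have $\pd\y X=\pd\y M_n$,
so (i) follows from Lemma~\ref{Lgen}.

In the situation of (ii), the same lemma gives $3\leq\pd\y X\leq4$. The
field $K=k(\xi_1,\xi_2,\xi_3)$ acts on $M_3$, and hence on the complex
$X$. The module $M_3$ has a finite resolution by finitely generated
projective $K\otimes_kS_3$-modules, and $B$ has finite-dimensional
cohomology. So the cohomology of $X$ is finite-dimensional over $K$.
Therefore $X\to\Hom_K(\Hom_K(X,K),K)$ is a quasi-isomorphism, and $X$ is
pure injective by Reminder~\ref{R1}(v).

A pure projective resolution of the module $M_3$ is a pure resolution in
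$D(S_3)$, and $\Phi$ takes it to a pure resolution of $X$. In the latter,
the composite $X_1\to\Sigma^2X_3$ is the image of a class in
$\Ext^2_{S_3}$ between two modules. It vanishes because $S_3$ is
hereditary. As $\pd\y X\geq3$, Proposition~\ref{Ppi} shows that [BRO]
fails.
\end{proof}

\section{Brown representability: tame algebras versus wild algebras}
\label{S3}

In this section $k$ is a perfect field, and $R$ is a $k$-algebra which is
either finite-dimensional, or finitely generated and commutative. We write
$\Lambda$ for the free $k$-algebra on two generators. A functor
\emph{separates modules} if it takes non-isomorphic finite-dimensional
modules to non-isomorphic objects. We begin by stating the results from
representation theory that we use.

\begin{reminder}\label{R3}
Let $k$ be algebraically closed.
\begin{roenumerate}
\item A finite-dimensional algebra $A$ is \emph{derived tame} if its
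indecomposable perfect complexes with any given ranks are, with finitely
many exceptions, covered by finitely many one-parameter families. We need
only the following consequence. There are countably many pairs
$(\Gamma,P)$, where $\Gamma$ is $k$ or a ring $k[u,f(u)^{-1}]$ and $P$ is
a bounded complex of finitely generated projective
$A\otimes_k\Gamma$-modules, such that every indecomposable perfect complex
is isomorphic to some $P\otimes_\Gamma L$ with $L$ a finite-dimensional
$\Gamma$-module.

The theorem of Bekkert and Drozd~\cite{BD} says that $A$ is otherwise
\emph{derived wild}. This provides a bounded complex $P$ of finitely
generated projective $\Lambda^{\op}\otimes_kA$-modules such that
$-\otimes_\Lambda P$, with values in $D(A)$, separates modules.
\item The algebra $k[x]/(x^m)$ is derived tame for $m\leq2$ and derived
wild for $m\geq3$ \cite[Theorem A]{BDF}.
\item Burban and Drozd~\cite{BuD} classified the indecomposable perfect
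complexes over $\co=k[[x,y]]/(xy)$. They are the string complexes, which
are countable in number, and the band complexes. A band complex has the
form $P\otimes_\Gamma L$, where $\Gamma=k[u,u^{-1}]$, $L$ is
finite-dimensional, and $P$ is one of countably many finite complexes of
free $\co\otimes_k\Gamma$-modules. The basis of such a $P$ is arranged in
a cycle, in which the differential joins neighbours alternately by a
positive power of $x$ and of $y$, up to units of $\Gamma$. In particular
$P[x^{-1}]$ and $P[y^{-1}]$ are contractible.
\item The algebras $k[x,y,z]/(x,y,z)^2$ and $k[x,y]/(x^2,xy^2,y^3)$ are of
wild representation type~\cite{Drozd}. So is the path algebra of
$\bullet\rightrightarrows\bullet\to\bullet$, whose graph is neither Dynkin
nor Euclidean. Thus each of these algebras $A$ has a
$\Lambda$--$A$-bimodule $W$, finitely generated and projective over
$\Lambda$, such that $-\otimes_\Lambda W$ separates modules. In the other
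direction, there is an $S_n$--$\Lambda$-bimodule $E$, finitely generated
and free over $S_n$, such that $-\otimes_{S_n}E$ separates
modules~\cite{Brenner}.
\end{roenumerate}
\end{reminder}

\begin{defin}\label{Dtame}
Let $\bar k$ be an algebraic closure of $k$, and put
$\bar R=R\otimes_k\bar k$. If $R$ is finite-dimensional, we call it
\emph{derived tame} when $\bar R$ is. If $R$ is finitely generated and
commutative, we call it \emph{derived tame} when the completion of
$\bar R$ at each maximal ideal is isomorphic to one of
\[
\bar k,\qquad\bar k[x]/(x^2),\qquad\bar k[[x]],\qquad\bar k[[x,y]]/(xy).
\]
\end{defin}

By \cite[Theorem A]{BDF}, these four rings are exactly the commutative
derived tame complete local algebras. In particular the two definitions
agree when both apply.

\begin{prop}\label{Ptame}
If $R$ is derived tame, then $\pgldim D(R)\leq2$.
\end{prop}

\begin{proof}
For a faithfully flat map $R\to R'$ of commutative rings, and for the map
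$R\to R'=\bar R$, base change is admissible and faithful on perfect
complexes. In both cases Theorem~\ref{Tdesc}(ii) gives
\begin{equation}\label{eqflat}
\pgldim D(R)\leq\pgldim D(R').
\end{equation}
So we may assume that $k$ is algebraically closed.

Suppose first that $R$ is finite-dimensional. For each pair $(\Gamma,P)$
of Reminder~\ref{R3}(i), define an exact, coproduct-preserving functor
\[
\Phi_P:D(R)\ri D(\Gamma),\qquad
\Phi_PX=\Hom_{R\otimes\Gamma}(P,X\otimes_k\Gamma).
\]
It is admissible, since $\Phi_PR$ is a bounded complex of finitely
generated projective $\Gamma$-modules. If $L$ is a finite-dimensional
$\Gamma$-module with $k$-dual $L^*$, there are natural isomorphisms
\begin{equation}\label{eqfam}
\RHom_R(P\otimes_\Gamma L,X)
\cong\Hom_{R\otimes\Gamma}(P,X\otimes_kL^*)
\cong\Phi_PX\otimes^{\mathbf L}_\Gamma L^* .
\end{equation}
Let $f:C\to Y$ be non-zero, with $C$ compact. Then $f$ is non-zero on some
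indecomposable summand $P\otimes_\Gamma L$ of $C$, and \eqref{eqfam} shows
that $\Phi_Pf\neq0$. Thus the $\Phi_P$ form a countable, jointly faithful
family. Each $D(\Gamma)$ has pure global dimension at most $1$, so
Theorem~\ref{Tdesc}(i) gives $\pgldim D(R)\leq2$.

Next we prove the same bound for $\co=k[[x,y]]/(xy)$. For each complex
$P$ of Reminder~\ref{R3}(iii), define $\Phi_P$ as above;
formula~\eqref{eqfam} remains valid. The cohomology of $\Phi_P\co$ is
finitely generated over the noetherian ring $\co[u,u^{-1}]$, and vanishes
when $x$ or $y$ is inverted. It is therefore killed by a power of $(x,y)$,
and is finitely generated over $\Gamma=k[u,u^{-1}]$. Hence $\Phi_P$ is
admissible. For each string complex $C$ we use the functor
\[
\RHom_\co(C,-):D(\co)\ri D(k[[x+y]]).
\]
It is admissible because $\co$ is finite over the discrete valuation ring
$k[[x+y]]$. As before, all these functors together form a countable,
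jointly faithful family, and $\pgldim D(\co)\leq2$.

Finally, let $R$ be commutative. It is a product of copies of $k$ and of
$k[x]/(x^2)$, which have been dealt with, and of the ring of a reduced
curve with at worst nodes. So assume that $R$ is of the last kind. Choose
a non-zero-divisor $g$ that vanishes at the nodes. Only finitely many
maximal ideals $\m$ contain $g$, and
\[
R\ri R[g^{-1}]\times\prod_{\m\ni g}\widehat R_\m
\]
is faithfully flat. The target is a finite product of Dedekind domains and
copies of $\co$. Now apply \eqref{eqflat}.
\end{proof}

We turn to the algebras that are not derived tame.

\begin{lemma}\label{Lwild}
Let $k$ be algebraically closed, and suppose that $R$ is not derived tame.
Then there are a finite-dimensional quotient $A$ of $R$, and a bounded
complex $P$ of finitely generated projective
$\Lambda^{\op}\otimes_kR$-modules, such that
$L\mapsto L\otimes_\Lambda P\otimes_RA\in D(A)$ separates modules. If $R$
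is finite-dimensional we may take $A=R$.
\end{lemma}

\begin{proof}
The finite-dimensional case is Reminder~\ref{R3}(i). Let $R$ be
commutative, and let $\m$ be a maximal ideal whose completion
$\widehat R$ is not on the list in Definition~\ref{Dtame}. Put
$e=\dim_k\m/\m^2$. There are three cases.

\emph{Case 1: $e\leq1$.} Then $\widehat R=k[x]/(x^m)$ with $m\geq3$. This
is a direct factor $A$ of $R$, and Reminder~\ref{R3}(ii) applies.

\emph{Case 2: $e\geq3$, or $e=2$ and $\widehat R$ has positive depth.} We
claim that $R$ has a quotient $A$ of wild representation type. If
$e\geq3$, take $A=k[x,y,z]/(x,y,z)^2$. If $e=2$, the Auslander--Buchsbaum
formula shows that $\widehat R=k[[x,y]]/(f)$ for some $f\in(x,y)^2$,
possibly zero. If the quadratic part of $f$ were a product of two
independent linear forms, then $\widehat R$ would be isomorphic to $\co$.
So after a linear change of variables $f\in(x^2)+(x,y)^3$, and we may take
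$A=k[x,y]/(x^2,xy^2,y^3)$.

Let $W$ be as in Reminder~\ref{R3}(iv). It is a finitely presented
$\Lambda^{\op}\otimes A$-module, because $A$ is finite-dimensional and $W$
is finitely generated and projective over $\Lambda$. Lift a presentation
matrix to $\Lambda^{\op}\otimes R$. This gives a complex $P$ in degrees
$-1$ and $0$ with
$H^0(L\otimes_\Lambda P\otimes_RA)=L\otimes_\Lambda W$, as required.

\emph{Case 3: $e=2$ and $\widehat R$ has depth zero.} Choose $x,y\in\m$
giving a basis of $\m/\m^2$, and $z\in\m$ with annihilator $\m$. Choose
$m$ with $z\notin\m^m$, and put $A=R/\m^m$. To a representation $V$ of
$\bullet\rightrightarrows\bullet\to\bullet$, with maps $a,b:V_1\to V_2$
and $c:V_2\to V_3$, attach the complex
\[
V_1\otimes R\xrightarrow{\ a\otimes x+b\otimes y\ }V_2\otimes R
\xrightarrow{\ c\otimes z\ }V_3\otimes R .
\]
Suppose that the complexes attached to finite-dimensional $V$ and $V'$
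become isomorphic in $D(A)$. They are minimal, so they are isomorphic as
complexes over $A$. Reducing such an isomorphism modulo $\m$ gives
isomorphisms $g_i:V_i\to V'_i$. Comparing the first differentials modulo
$\m^2$, we find $g_2a=a'g_1$ and $g_2b=b'g_1$. Since $z\m=0$ and $z\neq0$
in $A$, the second differentials give $g_3c=c'g_2$. Thus $V\cong V'$. We
may therefore let $P$ be the complex attached to the representation $W$ of
Reminder~\ref{R3}(iv).
\end{proof}

The next proof uses the fact that a functor which separates modules
reflects the splitting of exact sequences. This idea is familiar from the
study of representation embeddings; see Gregory and Prest~\cite{GP}.

\begin{prop}\label{Pwild}
If $R$ is not derived tame, then it has a faithful $S_n$-family for every
$n\geq1$.
\end{prop}

\begin{proof}
Assume first that $k$ is algebraically closed. Take $A$ and $P$ from
Lemma~\ref{Lwild}, and put
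$\Psi=-\otimes_\Lambda P\otimes_RA:D(\Lambda)\to D(A)$. We claim that
$\Psi$ is injective on $\Ext^1_\Lambda(L,L')$ and on $\Hom_\Lambda(L,L')$,
for all finite-dimensional $L$ and $L'$.

Suppose that $\Psi$ kills the class of $0\to L'\to L''\to L\to0$. Then
$\Psi L''\cong\Psi(L\oplus L')$, and hence $L''\cong L\oplus L'$. By
counting dimensions, the sequence stays exact under $\Hom_\Lambda(L,-)$.
So it splits.

Next let $f:L\to L'$ be non-zero, with image $L_1$ and kernel $L_2$.
Choose a one-dimensional $\Lambda$-module $U$ that is not a composition
factor of $L$. The Euler form of $\Lambda$ gives
$\dim\Ext^1_\Lambda(L_1,U)\geq\dim L_1>0$. Of the two maps
\[
\Ext^1_\Lambda(L',U)\ri\Ext^1_\Lambda(L_1,U)\ri\Ext^1_\Lambda(L,U),
\]
the first is surjective because $\Lambda$ is hereditary, and the second is
injective because $\Hom_\Lambda(L_2,U)=0$. Hence $\xi f\neq0$ for some
$\xi\in\Ext^1_\Lambda(L',U)$. We have just seen that $\Psi(\xi f)\neq0$,
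so $\Psi f\neq0$. This proves the claim.

Let $E$ be as in Reminder~\ref{R3}(iv). The functor $-\otimes_{S_n}E$ is
injective on $\Hom$ groups, as $E$ is free over $S_n$. It is injective on
$\Ext^1$ groups between finite-dimensional modules, by the argument used
for $\Psi$. Every compact object of $D(S_n)$ is a finite sum of shifts of
finite-dimensional modules, and the higher $\Ext$ groups vanish. Hence, if
we put $B_0=E\otimes_\Lambda P$, the functor
$-\otimes_{S_n}B_0\otimes_RA$ is faithful on $D(S_n)^c$.

If $R$ is finite-dimensional, $B=B_0$ is the required family. If $R$ is
commutative, let $B$ be the tensor product of $B_0$ with the Koszul
complex on a finite set of generators for the kernel of $R\to A$. The
cohomology of $B$ is finitely generated over $A$, so it is
finite-dimensional. The complex $B\otimes_RA$ has $B_0\otimes_RA$ as a
direct summand. Hence $-\otimes_{S_n}B$ is faithful on $D(S_n)^c$.

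Finally let $k$ be any perfect field, and let $\bar B$ be a faithful
family over the $\bar k$-algebra $\bar R$. It is given by finitely many
matrices, so $\bar B=B\otimes_{k'}\bar k$ for a finite extension $k'$ of
$k$ and a bounded complex $B$ of finitely generated projective
$S_n^{\op}\otimes_kR\otimes_kk'$-modules. Regard $B$ as a complex over
$S_n^{\op}\otimes_kR$. Its terms are finitely generated and projective,
and its cohomology is finite-dimensional. As $k'/k$ is separable, $\bar B$
is a direct summand of $B\otimes_k\bar k$. So if $-\otimes_{S_n}B$ kills a
map $f$ of compact objects, then tensoring with $\bar B$ kills
$f\otimes_k\bar k$. It follows that $f\otimes_k\bar k=0$, and hence
$f=0$.
\end{proof}

\begin{theorem}\label{Tmain}
Let $k$ be a perfect field, and let $R$ be a $k$-algebra which is either
finite-dimensional, or finitely generated and commutative. If $R$ is
derived tame, then $\pgldim D(R)\leq2$. Otherwise $\pgldim D(R)=t+1$.
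Moreover, the following are equivalent:
\begin{roenumerate}
\item \textup{[BRO]} holds in $D(R)$;
\item $\pgldim D(R)\leq2$;
\item $|k|\leq\aleph_1$, or $R$ is derived tame.
\end{roenumerate}
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{Ptame}. Since $|R|\leq\aleph_t$,
the category $\ct^c$ is equivalent to one with at most $\aleph_t$
morphisms. Over such a category, filtered colimits of representable
functors have projective dimension at most $t+1$; see \cite{Simson} and
\cite[Section 11]{Bel}. Thus $\pgldim D(R)\leq t+1$ in all cases. If $R$
is not derived tame, Proposition~\ref{Pwild} and Theorem~\ref{Tfam}(i)
give $\pgldim D(R)\geq\min(n,t+1)$ for every $n$, so equality holds.

These bounds show that (iii) implies (ii). By Theorem~\ref{TBel}, (ii)
implies (i). If (iii) is false, then [BRO] fails by
Proposition~\ref{Pwild} and Theorem~\ref{Tfam}(ii).
\end{proof}

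\begin{example}
Gentle algebras are derived tame~\cite{BM}. They satisfy [BRO] over
algebraically closed fields of every cardinality, and so do the coordinate
rings of affine nodal curves.

A finitely generated commutative algebra of Krull dimension at least $2$
is not derived tame, so it satisfies [BRO] if and only if
$|k|\leq\aleph_1$. This settles the remaining case of
\cite[Example 2.12]{CKN} over perfect fields, and shows that [BRO] for
$D(\C[x,y])$ is equivalent to the continuum hypothesis.

The same equivalence holds for $\C[x]/(x^3)$, although this algebra has
finite representation type and all its modules are pure injective. Its
derived category has pure global dimension at least $2$, and so never
satisfies [BRM]. This should be set against the assertion about local
algebras in the introduction of~\cite{Bird}.
\end{example}

\end{document}
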